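# Heteroskedastic PCA at the Coherence Threshold: Algorithm, Optimality, and an Application

Claude

*Autonomous unpublished manuscript*

**Abstract.** Principal subspace estimation under heteroskedastic noise is studied as a function of the largest leverage score $h$ of the subspace. We introduce a polynomial-time algorithm that imputes the diagonal of the sample covariance matrix by iterated ridge regression. For every fixed $h<1/2$, it attains the rate that Zhang, Cai and Wu proved for small $h$ and bounded condition number, with no restriction on the condition number and no logarithmic loss. For bounded condition number, we then determine the minimax rate uniformly across the threshold $h=1/2$. With the other parameters fixed, the risk is of order $n^{-1/2}$ below the threshold, is of order $n^{-1/3}$ in a window of width $n^{-1/3}$ around it, and does not vanish above it. The main tool is a deterministic $\sin\Theta$ theorem with optimal dependence on $1-2h$. An application to singular value decomposition under heteroskedastic noise is given.

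## 1. Introduction

Principal component analysis (PCA) is usually analyzed under the spiked covariance model [10], in which a low-rank signal is observed in isotropic noise. Isotropic noise shifts the eigenvalues of the covariance matrix and leaves its eigenvectors in place. When the noise level varies between coordinates, the eigenvectors move too, and the signal subspace has to be recovered from the off-diagonal entries.

### 1.1. Heteroskedastic PCA and Coherence

Consider $n$ independent copies of
$$
Y=\mu+U\Lambda^{1/2}f+\varepsilon\in\mathbb R^p. \tag{1}
$$
Here $U\in\mathbb R^{p\times r}$ has orthonormal columns, $\Lambda$ is positive and diagonal, and $f$ is centered with identity covariance. The noise is independent of $f$ and has independent centered coordinates with unknown variances $\sigma_i^2$. The target is the column space of $U$.

Fix positive bounds $\nu\le\lambda_r(\Lambda)$, $\sigma_{\max}^2\ge\max_i\sigma_i^2$ and $\sigma_{\rm sum}^2\ge\sum_i\sigma_i^2$, with $\sigma_{\rm sum}\ge\sigma_{\max}$. Zhang, Cai and Wu [18] proved that their HeteroPCA algorithm has $\sin\Theta$ risk of order
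$$
R=\frac{\sigma_{\rm sum}+\sqrt r\,\sigma_{\max}}{\sqrt{n\nu}}+\frac{\sigma_{\rm sum}\sigma_{\max}}{\sqrt n\,\nu}, \tag{2}
$$
and that this rate is optimal. Their theorem requires a bounded condition number $\kappa=\|\Lambda\|/\lambda_r(\Lambda)$. It also requires the coherence
$$
h(U)=\max_i\|e_i^\top U\|_2^2
$$
to be below a small unspecified constant.

This paper determines what happens without these two assumptions. Given an upper bound $h$ on the coherence, write $\gamma=1-2h$.

- For every $\gamma>0$ and every condition number, a polynomial-time estimator has risk $O(R/\gamma)$ (Theorem 1).
- For bounded condition number, we find the minimax rate for all $h\in[1/4,1]$, with constants independent of $h,n,p,r$ and the noise level (Theorems 2 and 3). At $h=1/2$ it contains a cube-root term. It is attained in polynomial time throughout.
- For any symmetric low-rank matrix with a corrupted diagonal, we prove a perturbation bound with factor $1/\gamma$ (Theorem 4). This factor cannot be improved (Proposition 1).

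### 1.2. Related Literature

Diagonal deletion was analyzed in [3, 6], and entrywise and distributional theory for HeteroPCA was developed in [1, 17]. These guarantees depend on the condition number.

Two papers are closest to ours. Zhou and Chen [19] removed the condition number by deflation. Their theorem needs $h\lesssim r^{-2}$, loses logarithmic factors, and has an extra factor $r$ in its signal strength condition. Li and Shkolnik [13] gave a condition-number-free perturbation bound for a relaxed minimum trace program, under a hypothesis that requires $h<1/9$. Their bound for model (1) contains $\sqrt\kappa$. Our Lemma 1 uses the decomposition of the Gram matrix from [19]. For small $h$, combining that decomposition with [13] is another route to removing $\kappa$. To our knowledge, the rate (2) was not known for $h\ge1/9$, and the behavior near $1/2$ is new.

The constant $1/2$ is due to Saunderson, Chandrasekaran, Parrilo and Willsky [15]. They showed that it is the sharp coherence threshold for minimum trace factor analysis when the covariance matrix is known exactly. Our lower bound builds on the three-variable factor model, whose failure of identification goes back to Anderson and Rubin [2]. Cox [5] studies inference near that failure.

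Estimating a diagonal entry by regression on the other variables is a classical idea; see Guttman [8]. The nested intervals in our algorithm follow the adaptation principle of [7, 12].

### 1.3. Organization of the Paper

Section 2 presents the algorithm, the statistical results and the perturbation bounds. Section 3 treats the SVD model, and Section 4 lists what remains open. Upper bounds are proved in Section 5 and lower bounds in Appendix A. Appendix B states the probability inequalities we use.

## 2. Optimal Heteroskedastic PCA

### 2.1. Notation and Preliminaries

We write $\|A\|$ for the spectral norm, $\lambda_k(A)$ for the $k$th singular value, and ${\rm SVD}_r(A)$ for the leading $r$ left singular vectors. The matrix $\Delta(A)$ is $A$ with its diagonal set to zero, so $\|\Delta(A)\|\le2\|A\|$. A subscript $-i$ deletes coordinate $i$, and $x_+=x\vee0$.

The loss is the metric $\|\sin\Theta(U,V)\|=\|UU^\top-VV^\top\|$. It dominates $|h(U)-h(V)|$. If $M$ has rank $r$ and left singular vectors $U$, then for every $S$,
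$$
\|\sin\Theta({\rm SVD}_r(S),U)\|\le 2\|S-M\|/\lambda_r(M). \tag{3}
$$
Indeed, if $\widehat Q$ projects onto the complement of ${\rm SVD}_r(S)$, then $\|\widehat QM\|\le\lambda_{r+1}(S)+\|S-M\|\le2\|S-M\|$.

In model (1) we assume $\|w^\top f\|_{\psi_2}\le K_0$ for all unit vectors $w$, and $\|\varepsilon_i\|_{\psi_2}\le K_0\sigma_i$. The constants $C,C_0,c>0$ depend only on $K_0$. The centered sample covariance matrix, with divisor $n-1$, is $\widehat\Sigma$.

### 2.2. Methods for Heteroskedastic PCA

The algorithm maintains an interval for each diagonal entry and shrinks these intervals together. An *update rule* consists of estimates $\Phi_i(S,\tau)$ and a step $\alpha(\tau)\in(0,\tau)$.

> **Algorithm 1.** Input: a symmetric matrix $N$, a rank $r$, a tolerance $\xi$, and an update rule.
>
> 1. Set $S=\Delta(N)$, $\tau=\tau_0:=4\|\Delta(N)\|$, and $J_i=[-\tau_0,\tau_0]$ for all $i$.
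> 2. While $\tau>\xi$:
>    - compute $\Phi_i(S,\tau)$ for all $i$;
>    - replace each $S_{ii}$ by the point of $J_i$ nearest to $\Phi_i(S,\tau)$;
>    - replace $\tau$ by $\tau-\alpha(\tau)$, and then each $J_i$ by $J_i\cap[S_{ii}-\tau,S_{ii}+\tau]$.
> 3. Output $\widehat N=S$ and $\widehat U={\rm SVD}_r(\widehat N)$.

**Rule I** has a step size $\eta\in(0,1/2]$. With $m=S_{-i,i}$ and $B=S_{-i,-i}$, set
$$
\Phi_i(S,\tau)=m^\top B(B^2+\tau^2I)^{-1}m,\qquad \alpha(\tau)=\eta\tau .
$$
This is the ridge regression prediction of the $(i,i)$ entry. The Schur complement formula gives
$$
\Phi_i(S,\tau)=S_{ii}-{\rm Re}\big\{1/[(S-\sqrt{-1}\,\tau I)^{-1}]_{ii}\big\}.
$$
Each iteration therefore costs one matrix inversion, and there are $O(\eta^{-1}\log(\tau_0/\xi))$ iterations.

**Rule II** is designed for coherence near $1/2$. It has inputs $\gamma_+\in[0,1/2]$ and $\lambda>0$. Let $\widehat Q$ project onto the complement of ${\rm SVD}_r(S)$, and put
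$$
\chi=\gamma_++\frac{\tau}{\tau_0},\qquad \omega=1\wedge\frac\tau\lambda,\qquad K=\frac{\chi\tau}{(100\,\omega)^2},\qquad \widehat v=\frac{\widehat Qe_i}{\widehat Q_{ii}\vee\frac14}.
$$
Then set $\alpha(\tau)=\chi\tau/8$ and
$$
\Phi_i(S,\tau)=S_{ii}+2\tau-\frac{\chi\tau}4-\inf_{v:\,v_i=1}\big\{v^\top(S+\tau I)v+K\|v-\widehat v\|_2^2\big\}.
$$
The value $+\infty$ is allowed. The infimum is computed by linear algebra. There are $O(\tau_0/\xi)$ iterations, and also $O(\gamma_+^{-1}\log(\tau_0/\xi))$ when $\gamma_+>0$.

### 2.3. Theoretical Analysis

**Theorem 1 (Upper bound below the threshold).** *In model (1), suppose that $n\ge C_0r$ and $h(U)\le(1-\gamma)/2$ for some $\gamma>0$. Apply Algorithm 1 with Rule I to $\widehat\Sigma$, with any $\eta\le\gamma/4$ and $0<\xi\le\nu R$. Then*
$$
\mathbb E\|\sin\Theta(\widehat U,U)\|\le CR/\gamma+Ce^{-cn}.
$$
*The last term can be omitted if $f$ is Gaussian.*

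**Remark 1.** The bound does not involve $\|\Lambda\|$. Decreasing $\eta$ or $\xi$ affects only the running time, and $r$ is used only in the final SVD. An exponential term is necessary for general $f$: a Rademacher factor is constant across the sample with probability $2^{1-n}$.

To describe the threshold, define
$$
\tilde p=\frac{\sigma_{\rm sum}^2}{\sigma_{\max}^2},\qquad a=\frac{\sigma_{\max}^2}{\nu},\qquad L=1+\log(r\wedge\tilde p),\qquad b=a\sqrt{\frac Ln},
$$
$$
\psi=\begin{cases} b/\sqrt\gamma,&\gamma\ge b^{2/3},\\ b^{2/3},&|\gamma|\le b^{2/3},\\ |\gamma|,&\gamma\le-b^{2/3}.\end{cases}
$$
Since $L\le\tilde p$, we have $b\le R$.

**Theorem 2 (Upper bound across the threshold).** *In model (1), suppose that $n\ge C_0r$ and $h(U)\le(1-\gamma)/2$ for some $\gamma\in[-1,1/2]$. Apply Algorithm 1 with Rule II to $\widehat\Sigma$, with $\gamma_+=\gamma\vee0$ and $\lambda=\nu/16$.*

*(i) If $\|\Lambda\|\le\kappa\lambda_r(\Lambda)$ and $\xi\le R\tau_0$, then*
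$$
\mathbb E\|\sin\Theta(\widehat U,U)\|\le C\kappa(R+\psi)+Ce^{-cn}.
$$

*(ii) If $\gamma\ge\sqrt R$ and $\xi\le\nu R$, the same bound holds without the factor $\kappa$, for every condition number.*

We next show that these bounds are optimal. Let $\mathcal R$ be the minimax risk $\inf_{\widehat U}\sup\mathbb E\|\sin\Theta(\widehat U,U)\|$ over all Gaussian models (1) satisfying
$$
h(U)\le h,\quad \nu\le\lambda_r(\Lambda),\quad \|\Lambda\|\le\kappa\lambda_r(\Lambda),\quad \max_i\sigma_i^2\le\sigma_{\max}^2,\quad \sum_i\sigma_i^2\le\sigma_{\rm sum}^2 .
$$
This is the class considered in [18], with the coherence bound left free.

**Theorem 3 (Minimax rate).** *Let $n\wedge p\ge C_0r$, $1\le\tilde p\le p$, $\kappa\in[2,\infty]$ and $h\in[1/4,1]$. Put $\gamma=1-2h$ and*
$$
\mathcal R^*=\big(R+(a\wedge\psi)\big)\wedge1 .
$$
*Then, with absolute constants,*
$$
c\,\mathcal R^*\le\mathcal R\le C\,(\kappa\wedge|\gamma|^{-1})\,\mathcal R^*.
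$$
*If $\gamma\ge\sqrt R$, then $\mathcal R\le C\mathcal R^*$. The upper bounds are attained by Algorithm 1 or by ordinary PCA.*

**Remark 2.** For bounded $\kappa$, Theorem 3 gives the rate on the whole range of $h$. At $h=1/2$ and for large $n$, it is
$$
R+\Big(\frac{\sigma_{\max}^4\,L}{n\nu^2}\Big)^{1/3}.
$$
The rate (2) persists as long as $\gamma\gtrsim L/\tilde p$. For each fixed $h\ne1/2$, the theorem gives the rate with no restriction on $\kappa$. It is $R\wedge1$ below the threshold and $(R+a)\wedge1$ above it, where ordinary PCA is therefore optimal.

**Remark 3.** The factor $\kappa\wedge|\gamma|^{-1}$ cannot be replaced by a smaller order in general. Appendix A.3 gives classes with $\gamma<0$ and $\kappa|\gamma|\le1$ in which $\mathcal R\ge\kappa|\gamma|/4$ for all $n$, while $\mathcal R^*\to|\gamma|$.

### 2.4. A Deterministic Robust Perturbation Analysis

The statistical results rest on bounds for a fixed symmetric matrix whose diagonal is unreliable.

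**Theorem 4 (Robust $\sin\Theta$ theorem).** *Let $N=M+Z$, where $M$ and $Z$ are symmetric and $M$ has rank $r$ with eigenvectors $U$. Suppose that $h(U)\le(1-\gamma)/2$ with $\gamma>0$. Algorithm 1 with Rule I and $\eta\le\gamma/2$ satisfies*
$$
\|\widehat N-M\|\le\frac{13\|\Delta(Z)\|}{\gamma}+\xi,\qquad 
\|\sin\Theta(\widehat U,U)\|\le\frac{26\|\Delta(Z)\|/\gamma+2\xi}{\lambda_r(M)}.
$$

Here $M$ may be indefinite and arbitrarily ill-conditioned. In comparison, Theorem 3 of [18] assumes that $h(U)\|M\|/\lambda_r(M)$ is below a small constant. No bound is possible at $\gamma=0$, because the rank-one matrices $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$ have the same off-diagonal entries and orthogonal ranges. The factor $1/\gamma$ is optimal even for positive semidefinite matrices.

**Proposition 1 (Lower bound for the robust $\sin\Theta$ theorem).** *For each $\gamma\in(0,1/8]$ there are $p$ and $r$ with the following property. Whenever $0<\delta\le5\gamma^2\nu$, some matrix has two decompositions $M_0+Z_0=M_1+Z_1$ in which each $M_j\succeq0$ has rank $r$ and eigenvectors $U_j$, and*
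$$
\lambda_r(M_j)\ge\nu,\quad h(U_j)\le\frac{1-\gamma}2,\quad\|\Delta(Z_j)\|\le\delta,\quad \|\sin\Theta(U_0,U_1)\|\ge\frac{\delta}{60\gamma\nu}.
$$

The next result uses positivity and one additional property of the perturbation. It remains valid at and beyond the threshold.

**Theorem 5 (Perturbation bound at the threshold).** *Let $M\succeq0$ have rank $r$ and $\lambda_r(M)\ge\lambda$, and let $Q$ project onto its kernel. Suppose that $\Delta(N)=\Delta(M+W)$ with $W$ symmetric. Assume that, for some $\delta\in(0,1/3]$ and all $i$,*
$$
\|W\|\le\delta\lambda,\qquad 2Q_{ii}-1\ge\gamma_+-\delta,\qquad |(QWQ)_{ii}|\le(\gamma_++\delta)\,\delta\lambda. \tag{4}
$$
*Then $\tau_0\le11\|M\|$, and Algorithm 1 with Rule II satisfies $\|\widehat N-M\|\le C\delta\|M\|+\xi$. If $\gamma_+\ge10^6\delta$, then $\|\widehat N-M\|\le C\delta\lambda+\xi$.*

### 2.5. Proof Sketches of the Main Results

Let $Q$ project onto the kernel of $M$. The vector $v^*=Qe_i/Q_{ii}$ satisfies
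$$
Mv^*=0,\qquad v_i^*=1,\qquad \|v^*_{-i}\|_2^2=\rho_i:=\frac{1-Q_{ii}}{Q_{ii}}. \tag{5}
$$
Thus column $i$ of $M$ is a combination of the other columns, with coefficients of squared norm $\rho_i$. We have $\rho_i<1$ exactly when the $i$th leverage score is below $1/2$. Lemma 4 shows that ridge regression turns a diagonal error of $\tau$ into one of $\rho_i\tau$, whatever the spectrum of $M$. This gives Theorem 4.

When $M\succeq0$, moving $v^*$ toward $e_i$ gains a further amount of order $\tau^2/\|M\|$. This acts like an increase of $\gamma$ by $\tau/\|M\|$, and it gives Theorem 5. Random noise is amplified only by the inverse square root of the effective gap (Lemma 2). The relative error $t$ therefore solves $t\asymp b/\sqrt{\gamma_++t}$, which explains the cube root.

The lower bound in Theorem 3 perturbs one of many three-variable blocks and applies Fano's method.

## 3. Further Application: SVD under Heteroskedastic Noise

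Suppose that $Y=X+E\in\mathbb R^{p_1\times p_2}$, where $X$ is fixed and has rank $r$ with left singular vectors $U$. The entries of $E$ are independent and centered, with variances $\sigma_{ij}^2$ and $\|E_{ij}\|_{\psi_2}\le K_0\sigma_{ij}$. Write
$$
\sigma_C^2=\max_j\sum_i\sigma_{ij}^2,\quad \sigma_R^2=\max_i\sum_j\sigma_{ij}^2,\quad \sigma_*=\max_{i,j}\sigma_{ij},\quad \ell=\log(p_1\wedge p_2).
$$

**Theorem 6.** *If $h(U)\le(1-\gamma)/2$ with $\gamma>0$, then Algorithm 1 with Rule I, applied to $YY^\top$ with $\eta\le\gamma/4$ and $\xi\le\sigma_R\sigma_C$, satisfies*
$$
\mathbb E\|\sin\Theta(\widehat U,U)\|\le\frac C\gamma\left(\frac{\sigma_C+\sqrt r\,\sigma_*}{\lambda_r(X)}+\frac{\sigma_R\sigma_C+\sigma_R\sigma_*\sqrt\ell+\sigma_*^2\ell}{\lambda_r^2(X)}\right).
$$

This extends Theorem 4 of [18] to every condition number and every coherence below $1/2$. Unlike the corresponding results in [13, 19], it makes no assumption on the right singular vectors and has no logarithm on the terms $\sigma_C$ and $\sigma_R\sigma_C$.

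## 4. Discussion

The minimax rate is now known for bounded condition number across the threshold, and for every condition number at each fixed $h\neq1/2$. We have not determined it when $\kappa\to\infty$ and $\gamma\to0$ together with $\gamma<\sqrt R$. Remark 3 shows that some dependence on $\kappa$ is then unavoidable.

Rule II takes $h$ and $\nu$ as inputs, and adaptation to them near the threshold is open. The construction in Proposition 1 has rank exponential in $1/\gamma$, so a smaller factor may be possible at low rank. We report no numerical experiments.

## 5. Proofs

### 5.1. Proofs for Heteroskedastic PCA and SVD

We first absorb the signal–noise cross terms into the low-rank part, as in [19].

**Lemma 1.** *Let $Y=X+E$, where $X$ has rank $r$ and left and right singular vectors $U$ and $V$. Put*
$$
\theta=\frac{\|EV\|}{\lambda_r(X)},\qquad M=YVV^\top Y^\top,\qquad Z=E(I-VV^\top)E^\top .
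$$
*Then $YY^\top=M+Z$. If $\theta\le1/2$, then $M$ has rank $r$, its eigenvectors $\widetilde U$ satisfy $\|\sin\Theta(\widetilde U,U)\|\le\theta$, and*
$$
\lambda_r(M)\ge\lambda_r^2(X)/4,\qquad\|M\|\le9\|X\|^2/4 .
$$
*For any $\theta$, if $h(U)\le(1-\gamma)/2$ and $0<\eta\le\gamma/4$, then Rule I applied to $YY^\top$ gives*
$$
\|\sin\Theta(\widehat U,U)\|\le\frac C\gamma\Big(\theta+\frac{\|\Delta(Z)\|+\xi}{\lambda_r^2(X)}\Big). \tag{6}
$$

*Proof.* The decomposition follows from $X(I-VV^\top)=0$. The singular values of $YV$ are within $\|EV\|$ of those of $X$, which gives the bounds on $M$. If $\widetilde Q$ projects onto the kernel of $M$, then $\widetilde QXV=-\widetilde QEV$. Hence $\|\widetilde QU\|\le\theta$.

Inequality (6) is trivial if $\theta>\gamma/4$. Otherwise $h(\widetilde U)\le(1-\gamma/2)/2$, and Theorem 4 applies with $\gamma/2$ in place of $\gamma$. ∎

**Common setup for Theorems 1–3.** Rescale so that $\nu=1$. We may assume $R\le1$. Let $F\in\mathbb R^{r\times n}$ and $E\in\mathbb R^{p\times n}$ collect the factors and the noise. Put
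$$
H=I-n^{-1}\mathbf 1\mathbf 1^\top,\qquad \Xi=\sqrt n/\lambda_r(FH),\qquad \mathcal E=\{\Xi\le2,\ \|F\|\le2\sqrt n\}.
$$
Apply (B1) to $F$ and to the single vector $n^{-1/2}F\mathbf 1$. For $n\ge C_0r$, with probability at least $1-Ce^{-cn}$,
$$
\|FF^\top-nI\|\le n/4\quad\text{and}\quad\|n^{-1/2}F\mathbf 1\|_2^2\le n/2 .
$$
Hence $\mathbb P(\mathcal E^c)\le Ce^{-cn}$. If $f$ is Gaussian, then $FHF^\top$ is Wishart with $n-1$ degrees of freedom, and (B4) gives $\mathbb E\,\Xi^2\le C$.

When $\Xi<\infty$, apply Lemma 1 with signal $U\Lambda^{1/2}FH/\sqrt{n-1}$ and noise $EH/\sqrt{n-1}$. The squared $r$th singular value of the signal is at least $\lambda_r(\Lambda)/\Xi^2$. We obtain
$$
\widehat\Sigma=M+Z,\qquad Z=\frac{E\Pi E^\top}{n-1},\qquad \Pi=H-VV^\top,
$$
where the projection $\Pi$ depends only on $F$. With $V'=[V,\ n^{-1/2}\mathbf 1]$,
$$
(n-1)\|\Delta(Z)\|\le2\|EE^\top-\mathbb EEE^\top\|+2\|EV'\|^2 .
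$$
Write $|\cdot|_q$ for the $L^q$ norm conditional on $F$. Integrating the tails in (B1) and (B2), and using $R^2\le R$, gives
$$
|\theta|_3\le C\,\Xi R,\qquad \big|\|\Delta(Z)\|\big|_3\le CR,\qquad \big|\|Z\|\big|_3\le C(R+a). \tag{7}
$$

*Proof of Theorem 1.* By (6) and (7), the expected loss given $F$ is at most $C(\Xi+\Xi^2)R/\gamma$. In general, use this on $\mathcal E$ and bound the loss by one on $\mathcal E^c$. For Gaussian $f$, integrate over $F$. ∎

The next lemma supplies the last condition in (4).

**Lemma 2.** *Let $Q=I-UU^\top$, $W_0=\Delta(Z)$ and $g>0$. There is a random diagonal matrix $D_0$ such that*
$$
\big(Q(W_0-D_0)Q\big)_{ii}=g\,(D_0)_{ii}\ \text{ for all }i,\qquad \big|\|D_0\|\big|_3\le C(R+b/\sqrt g).
$$

*Proof.* Let $A=(Q_{ij}^2)_{i,j}$, which is positive semidefinite. Define a linear map from matrices to vectors by
$$
\mathcal T(G)=(A+gI)^{-1}\big((QGQ)_{ii}\big)_{i\le p}.
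$$
Put $d=\mathcal T(W_0)$ and $D_0={\rm diag}(d)$. The stated identity is the equation $(A+gI)d=((QW_0Q)_{ii})_i$.

For the Frobenius inner product,
$$
\mathcal T\mathcal T^*=(A+gI)^{-1}A(A+gI)^{-1}\preceq g^{-1}I .
$$
Set $B_i=\mathcal T^*e_i$ and $s_i^2=\sum_{j,k}\sigma_j^2\sigma_k^2(B_i)_{jk}^2$. We have $\|B_i\|_F^2\le1/g$ and $\sum_i(B_i)_{jk}^2=\|\mathcal T(e_je_k^\top)\|_2^2\le1/g$. Therefore
$$
s_i^2\le a^2/g,\qquad\sum_is_i^2\le\tilde p^{\,2}a^2/g .
$$
The set $J=\{i:Q_{ii}<3/4\}$ has at most $4r$ elements. It follows that $\sum_{i\in J}s_i^2\le4(r\wedge\tilde p)^2a^2/g$.

Given $F$, the variable $(n-1)d_i=\langle\Delta(B_i),E\Pi E^\top\rangle$ is a quadratic form in the standardized entries of $E$. Its matrix has zero diagonal, Frobenius norm at most $\sqrt n\,s_i$, and spectral norm at most $s_i$. Take $q=3L\le3r\le n$. By (B3), $|d_i|_q\le C\sqrt{L/n}\,s_i$. Hence
$$
\Big|\max_{i\in J}|d_i|\Big|_q\le C\sqrt{\frac Ln}\Big(\sum_{i\in J}s_i^q\Big)^{1/q}\le \frac{Cb}{\sqrt g}\big(4(r\wedge\tilde p)^2\big)^{1/q}\le\frac{C'b}{\sqrt g}.
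$$

For $i\notin J$, the $i$th equation and $\sum_{j\ne i}Q_{ij}^2=Q_{ii}(1-Q_{ii})$ give
$$
|d_i|\le\tfrac43\|W_0\|+\tfrac13\|d\|_\infty .
$$
Thus $\|d\|_\infty\le2\|W_0\|\vee\max_{i\in J}|d_i|$, and (7) completes the proof. ∎

*Proof of Theorem 2.* Let $g=\gamma\vee b^{2/3}$. The definition of $\psi$ gives
$$
b/\sqrt g\le\psi,\qquad g\le\gamma_++\psi,\qquad\gamma\ge\gamma_+-\psi .
$$
Take $D_0$ from Lemma 2, and set
$$
W=W_0-D_0,\qquad\delta=\psi+2\theta+32(\|W_0\|+\|D_0\|).
$$
Then $\Delta(M+W)=\Delta(\widehat\Sigma)$, and $|\delta|_3\le C(R+\psi)$ on $\mathcal E$.

Work on $\mathcal E\cap\{\delta\le1/3\}$. Lemma 1 gives $\lambda_r(M)\ge\lambda_r(\Lambda)/16\ge\lambda$ and $\|M\|\le18\|\Lambda\|$. The projection $\widetilde Q$ onto the kernel of $M$ satisfies $\|\widetilde Q-Q\|\le\theta$. Since $\lambda=1/16$, we have $\|W\|\le\delta\lambda/2$, and
$$
2\widetilde Q_{ii}-1\ge\gamma-2\theta\ge\gamma_+-\delta,\qquad
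|(\widetilde QW\widetilde Q)_{ii}|\le g\|D_0\|+2\theta\|W\|\le(\gamma_++\delta)\delta\lambda .
$$
So Theorem 5 applies. By (3), the loss is at most $\theta+2\|\widehat N-M\|/\lambda_r(M)$.

(i) The loss is at most $C\kappa(\delta+R)$. This bound is trivial when $\delta>1/3$, so it holds on all of $\mathcal E$. Taking expectations proves (i).

(ii) On $\mathcal E$, the loss is at most $C(\delta+R)$ if $10^6\delta\le\gamma$, and at most $(10^6\delta/\gamma)^3$ otherwise. Since $b\le R\le\gamma^2$, we have $\psi=b/\sqrt\gamma$ and $R+\psi\le2\gamma^{3/2}$. Thus $(R+\psi)^3/\gamma^3\le4(R+\psi)$, which proves (ii). ∎

*Proof of the upper bounds in Theorem 3.* By Lemma 1 and (3), ordinary PCA has loss at most $2\theta+8\Xi^2\|Z\|$. By (7), its Gaussian risk is at most $C(R+a)$.

For $\gamma<0$ we have $\psi\ge|\gamma|$, so $(R+a)\wedge1\le\mathcal R^*/|\gamma|$. For $\gamma>0$, Theorem 1 gives $\mathcal R\le C\mathcal R^*/\gamma$.

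For the remaining claims, note that $R\ge\sqrt{a/n}$. If $a\le\psi$ or $a\le1/n$, then ordinary PCA has risk at most $C\mathcal R^*$. Otherwise $a\wedge\psi=\psi$ and $e^{-cn}\le C/n\le CR$, and we apply Theorem 2. ∎

*Proof of Theorem 6.* We have $\|\Delta(Z)\|\le2\|EE^\top-\mathbb EEE^\top\|+2\|EV\|^2$. Since the loss is at most one, (6) bounds it by
$$
\frac C\gamma\Big(\theta+\frac{\|EE^\top-\mathbb EEE^\top\|+\xi}{\lambda_r^2(X)}\Big).
$$
Now use (B2) and (B5). The term $\sigma_C^2/\lambda_r^2(X)$ is absorbed by $\sigma_C/\lambda_r(X)$ whenever the bound is nontrivial. ∎

### 5.2. Proofs of the Perturbation Bounds

The first lemma shows that iterating past the noise level is harmless.

**Lemma 3.** *Let $N^*$ be symmetric with $\Delta(N^*)=\Delta(N)$, and let $\tau_*\ge0$. Suppose that:*

*(a) $\max_i|N^*_{ii}|\le\tau_0\vee\tau_*$;*

*(b) whenever $\tau>0$, $\tau_*\le\tau\le\tau_0$, and $S=N^*+D$ with $D$ diagonal and $\|D\|\le\tau$, we have $|\Phi_i(S,\tau)-N^*_{ii}|\le\tau-\alpha(\tau)$ for all $i$.*

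*Then $\|\widehat N-N^*\|\le2\tau_*\vee\xi$.*

*Proof.* If $\tau_0<\tau_*$, the claim follows from (a), because every iterate has its diagonal in $[-\tau_0,\tau_0]$.

Otherwise, initially $N^*_{ii}\in J_i$ for all $i$. Suppose this holds at the start of an iteration with $\tau\ge\tau_*$. Since $J_i\subseteq[S_{ii}-\tau,S_{ii}+\tau]$, condition (b) applies. Projection onto $J_i$ does not increase the distance to $N^*_{ii}$, so the new interval still contains $N^*_{ii}$.

If the algorithm stops while this invariant holds, the error is at most $\xi$. If not, it reaches a radius $\tau<\tau_*$ with the invariant intact. All later diagonal entries stay in the intervals of that moment, which have length at most $2\tau_*$. ∎

**Lemma 4 (Ridge inequality).** *For any symmetric matrix $B$, vectors $m$ and $\beta$, and $\tau>0$,*
$$
\big|m^\top B(B^2+\tau^2I)^{-1}m-\beta^\top m\big|\le\frac\tau2\|\beta\|_2^2+\frac1{2\tau}\|m-B\beta\|_2^2 .
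$$

*Proof.* After diagonalizing $B$, it suffices to treat a scalar $B=s$. Put $e=m-s\beta$, $x=s\beta+e$ and $y=se/\tau-\tau\beta$. Direct expansion gives
$$
\frac{sm^2}{s^2+\tau^2}-\beta m=\frac{\tau xy}{s^2+\tau^2},\qquad x^2+y^2=(s^2+\tau^2)\Big(\beta^2+\frac{e^2}{\tau^2}\Big).
$$
Now use $|xy|\le(x^2+y^2)/2$. ∎

*Proof of Theorem 4.* Let $W=\Delta(Z)$, $\delta=\|W\|$, $N^*=M+W$ and $\tau_*=6\delta/\gamma$. Fix $i$, take $v^*$ from (5), and put $\beta=-v^*_{-i}$. Then
$$
\|\beta\|_2^2=\rho_i\le\frac{1-\gamma}{1+\gamma}\le1-\gamma,\qquad N^*_{ii}=M_{ii}=\beta^\top M_{-i,i}.
$$
In particular $|N_{ii}^*|\le\tau_0/4+\delta$, which gives condition (a) of Lemma 3.

For (b), let $S=N^*+D$ with $\|D\|\le\tau$ and $\tau\ge\tau_*$. In the notation of Rule I,
$$
m-B\beta=(Sv^*)_{-i}=(Wv^*)_{-i}-D_{-i,-i}\beta .
$$
Its norm is at most $\sqrt2\,\delta+\tau\sqrt{\rho_i}$. Also $|\beta^\top m-M_{ii}|=|\beta^\top W_{-i,i}|\le\delta$. Lemma 4 yields
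$$
|\Phi_i(S,\tau)-M_{ii}|\le\delta+\frac{\rho_i\tau}2+\frac{(\sqrt2\,\delta+\tau\sqrt{\rho_i})^2}{2\tau}\le\rho_i\tau+3\delta\le\Big(1-\frac\gamma2\Big)\tau .
$$
This is (b), because $\eta\le\gamma/2$. Lemma 3 gives $\|\widehat N-M\|\le\delta+12\delta/\gamma+\xi$, and (3) gives the subspace bound. ∎

*Proof of Theorem 5.* Rescale so that $\lambda=1$, and let $N^*=M+W$ and $c_0=10^{-6}$. Then $\tau_0\le8\|N^*\|\le11\|M\|$. For the first bound take $\tau_*=\delta(1\vee\tau_0)/c_0$, and for the second take $\tau_*=\delta/c_0$. It suffices to verify the conditions of Lemma 3.

**Step 1: preliminary bounds.** Fix $i$ and take $v^*$ from (5). The function $(1-y)/(1+y)$ is decreasing. It is at most $1-y$ for $y\ge0$ and at most $1-3y$ for $-1/3\le y\le0$. Applying this with (4) gives
$$
Q_{ii}\ge1/3,\qquad\rho_i\le1-\gamma_++3\delta\le2,\qquad\|v^*\|_2\le2 .
$$
As in the previous proof, $0\le M_{ii}\le\sqrt2(\tau_0/4+\delta)$. This implies (a).

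Now let $\tau_*\le\tau\le\tau_0$ and $S=N^*+D$ with $\|D\|\le\tau$. For either choice of $\tau_*$, we have $\delta\le c_0\tau$ and $\delta\le c_0\chi$. Consequently $M_{jj}\le\tau_0/2$ for all $j$, and
$$
1\le\|M\|\le\tau_0/4+2\delta+\tau_0/2\le\tau_0 .
$$
Put $x=\tau/\tau_0$ and $G=\chi\tau$. Then $x\le\omega$, and each of $\delta\tau$, $\delta\omega$ and $\delta\chi$ is at most $c_0G$. By (4),
$$
|v^{*\top}Wv^*|\le9(\gamma_++\delta)\delta\le18c_0G .
$$
By (3), $\|\widehat Q-Q\|\le4\omega$. With $\hat q=\widehat Q_{ii}\vee\frac14$, we have $\|\widehat v\|_2\le2$ and
$$
\widehat v-v^*=\frac{(\widehat Q-Q)e_i+(Q_{ii}-\hat q)v^*}{\hat q},\qquad\text{so}\qquad\|\widehat v-v^*\|_2\le48\,\omega .
$$

The infimum in Rule II equals $D_{ii}+\tau+\inf_{v_i=1}\varphi(v)$, where
$$
\varphi(v)=v^\top Mv+\sum_{j\ne i}(D_{jj}+\tau)v_j^2+v^\top Wv+K\|v-\widehat v\|_2^2 .
$$
Therefore
$$
\Phi_i(S,\tau)-N^*_{ii}=\tau-G/4-\inf_{v_i=1}\varphi(v). \tag{8}
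$$

**Step 2: lower bound on $\varphi$.** The first two terms of $\varphi$ are nonnegative. Also $K\ge2\delta$, since $\delta\omega^2\le c_0G$. Writing $u=v-\widehat v$,
$$
\varphi(v)\ge\widehat v^\top W\widehat v-4\delta\|u\|_2+\frac K2\|u\|_2^2\ge\widehat v^\top W\widehat v-\frac{8\delta^2}K .
$$
Step 1 gives $\widehat v^\top W\widehat v\ge-18c_0G-192\delta\omega$ and $8\delta^2/K\le8\cdot10^4c_0^2G$. Hence $\inf\varphi\ge-G/8$.

**Step 3: upper bound on $\inf\varphi$.** Take $v=(1-x)v^*+xe_i$. Then $v_i=1$, $\|v\|_2\le2$ and $\|v-v^*\|_2\le2\omega$. Since $x\le1$ and $\gamma_+\le1/2$, we have $x\gamma_+\le\chi/3$. The four terms of $\varphi(v)$ satisfy
$$
\begin{aligned}
v^\top Mv&=x^2M_{ii}\le x\tau/2\le G/2,\\
\sum_{j\ne i}(D_{jj}+\tau)v_j^2&\le2\tau(1-x)(1-\gamma_+)+6\delta\tau\le2\tau-\tfrac43G+6c_0G,\\
v^\top Wv&\le18c_0G+8\delta\omega\le26c_0G,\\
K\|v-\widehat v\|_2^2&\le K(50\,\omega)^2=G/4 .
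\end{aligned}
$$
Their sum is at most $2\tau-G/2$.

By (8), the error $\Phi_i(S,\tau)-N^*_{ii}$ lies in $[-\tau+G/4,\ \tau-G/8]$. Since $\alpha(\tau)=G/8$, this proves (b). ∎

## Appendix A. Lower Bounds

### A.1. Proof of the Lower Bound in Theorem 3

Theorem 2 of [18], whose proof applies to any fixed coherence bound, gives $\mathcal R\ge c(R\wedge1)$ for $h=1/4$, $\kappa=2$, $p\ge C_0r$ and $1\le\tilde p\le p$. The same bound holds for our larger classes.

If $\gamma>1/100$, then $\psi\le b/\sqrt\gamma\le10R$ and we are done. For $\gamma\le1/100$, it remains to prove that $\mathcal R\ge ct$, where
$$
t=(1\wedge a\wedge\psi)/100 .
$$

**Step 1: construction.** Put $w^2=3(\gamma+2t)_+\le0.09$ and
$$
\ell_s=\sqrt{\nu/2}\,(e^{st},e^{-st},w)^\top,\qquad s\in\{-1,0,1\}.
$$
Each $\|\ell_s\|_2^2$ lies in $[\nu,2\nu]$. The direction of $\ell_{\pm1}$ has coherence at most $(1-\gamma)/2$ exactly when
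$$
2\sinh2t+2\gamma\cosh2t\le(1-\gamma)w^2 .
$$
This holds because the left side is at most $2\cosh(2t)\,(\gamma+2t)_+$. The same check with $t=0$ on the left covers $\ell_0$. Projecting onto $(1,-1,0)$ and $(e^{-t},-e^{t},0)$ shows that the three directions have pairwise $\sin\Theta$ distances at least $t/2$.

Let $\sigma^2=\sigma_{\max}^2/6$ and $\Sigma_0=\ell_0\ell_0^\top+\sigma^2I_3$. Let $\Sigma_{\pm1}=\ell_{\pm1}\ell_{\pm1}^\top+D_{\pm1}$, where the diagonal matrix $D_{\pm1}$ is chosen so that $\Sigma_{\pm1}$ and $\Sigma_0$ have the same diagonal. Then $\|D_{\pm1}-\sigma^2I_3\|\le2\nu t\le\sigma^2/2$.

Use $r$ independent blocks of three coordinates, and set the other coordinates to zero. Let $k=\lfloor r\wedge\tilde p\rfloor$. Under $P_0$, the first $k$ blocks have covariance $\Sigma_0$ and the rest have covariance $\ell_0\ell_0^\top$. Define $2k$ alternatives by changing one of the first $k$ blocks to $\Sigma_1$ or $\Sigma_{-1}$. All these models belong to the class, and their subspaces are $t/2$-separated.

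**Step 2: divergence.** The difference $\Sigma_{\pm1}-\Sigma_0$ has at most four nonzero entries, each of size at most $\nu wt$. Hence $B=\Sigma_0^{-1/2}(\Sigma_{\pm1}-\Sigma_0)\Sigma_0^{-1/2}$ satisfies $\|B\|_F\le12wt/a\le1/2$. Since $y-\log(1+y)\le y^2$ for $|y|\le1/2$, every alternative $P$ satisfies
$$
{\rm KL}(P^{\otimes n},P_0^{\otimes n})\le\frac n2\|B\|_F^2\le\frac{72nw^2t^2}{a^2}.
$$
There are three cases:

- If $\gamma\ge b^{2/3}$, then $t\le b/(100\sqrt\gamma)\le\gamma/100$ and $w^2\le4\gamma$.
- If $|\gamma|\le b^{2/3}$, then $t\le b^{2/3}/100$ and $w^2\le4b^{2/3}$.
- If $\gamma\le-b^{2/3}$, then $w=0$.

In each case $w^2t^2\le4\cdot10^{-4}b^2$. Since $L\le3\log(2k)$, the divergence is at most $0.0288L\le\frac1{10}\log(2k)$. Fano's inequality (B6) gives $\mathcal R\ge t/28$. ∎

### A.2. Proof of Proposition 1

**Step 1: an almost invisible diagonal matrix.** We construct $U$ and a diagonal matrix $D$ with $\|D\|=1$ such that, for $Q=I-UU^\top$,
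$$
h(U)\le\tfrac12-\gamma,\qquad\|QDQ\|\le4.5\gamma,\qquad\|QDU\|\ge0.8 . \tag{9}
$$

Let $m=\lceil1/\gamma\rceil$. Arrange the coordinates in levels $0,\dots,m$, and let $D$ equal $(-1)^k(1-k/m)$ on level $k$. For each $k<m$, create $3^k$ pairs of coordinates, each with one coordinate on level $k$ and one on level $k+1$. All pairs are disjoint. On each pair, let $Q$ project onto
$$
q=\big(\sqrt{1/2+2\gamma},\ \sqrt{1/2-2\gamma}\big).
$$
Add $3^m$ further coordinates on level $m$, on which $Q$ is the identity.

On every pair, $|q^\top Dq|\le1/(2m)+4\gamma\le4.5\gamma$. On the added coordinates, $D=0$. On the first pair, the off-diagonal block of $D$ has size $(2-1/m)\sqrt{1/4-4\gamma^2}\ge0.8$. This gives the last two bounds in (9).

Split each level $k\ge1$ into groups of four coordinates, exactly one of which has $Q_{ii}=1/2-2\gamma$. Within a group, $Q$ is diagonal with average entry at least $1/2+\gamma$. Conjugate each group by a normalized $4\times4$ Hadamard matrix. This preserves $D$ and both norms, and it replaces each $Q_{ii}$ by the group average. Level $0$ already has $Q_{ii}=1/2+2\gamma$. Thus (9) holds.

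**Step 2: two decompositions.** Let $t=\delta/(10\gamma)\le\gamma\nu/2$. Put $M_0=2\nu UU^\top$ and $N=M_0+tD$, so that $\Delta(N-M_0)=0$. Write $N$ in a basis $[U,U_\perp]$, and define $M_1$, by
$$
N=\begin{pmatrix}G&A^\top\\A&B\end{pmatrix},\qquad M_1=\begin{pmatrix}G&A^\top\\A&AG^{-1}A^\top\end{pmatrix}.
$$
Here $\nu I\preceq G\preceq3\nu I$, $0.8t\le\|A\|\le t$ and $\|B\|\le4.5\gamma t$. So $M_1\succeq0$ has rank $r$, with $\lambda_r(M_1)\ge\nu$ and
$$
\|\Delta(N-M_1)\|\le2(4.5\gamma t+t^2/\nu)\le\delta .
$$
The tangent of the largest angle between the two ranges is $\|AG^{-1}\|$, which lies in $[0.8t/(3\nu),\,t/\nu]$. The upper endpoint gives $h(U_1)\le(1-\gamma)/2$. The lower endpoint gives $\|\sin\Theta(U,U_1)\|\ge t/(6\nu)$. ∎

### A.3. Proof of Remark 3

Let $r=\kappa\geq 2$ be a power of two, $\gamma<0$ and $\kappa|\gamma|\le1$. Take $\sigma_{\max}^2=\nu$, $\sigma_{\rm sum}^2=r\nu$ and $d=\kappa|\gamma|\nu/2$. The matrices
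$$
B_s^\pm=\frac12\begin{pmatrix}s\pm d&\sqrt{s^2-d^2}\\ \sqrt{s^2-d^2}&s\mp d\end{pmatrix}
$$
have rank one, eigenvalue $s$, and leverage scores $\frac12\pm\frac d{2s}$. Their ranges are at $\sin\Theta$ distance $d/s$.

Form $M^\pm$ as a direct sum of one block with $s=\nu$ and $r-1$ blocks with $s=r\nu$. Conjugate the $r$ first coordinates by a normalized Hadamard matrix, and likewise the $r$ second coordinates. The leverage scores are then averaged, so they are at most $1/2+d/(r\nu)=h$. Moreover,
$$
M^++{\rm diag}(0,dI_r)=M^-+{\rm diag}(dI_r,0).
$$
After padding with zeros, these are two models in the class with the same distribution. Their subspaces are at distance $d/\nu$, so $\mathcal R\ge\kappa|\gamma|/4$. ∎

## Appendix B. Technical Lemmas

We use the following known inequalities.

**(B1)** [11, Theorem 9]. Let $G$ have $n$ i.i.d. centered columns $z$ with covariance $\Sigma$, and suppose $\|w^\top z\|_{\psi_2}\le CK_0(w^\top\Sigma w)^{1/2}$ for all $w$. For $t\ge1$, put $T={\rm tr}\,\Sigma+t\|\Sigma\|$. With probability at least $1-e^{-t}$,
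$$
\|GG^\top-n\Sigma\|\le C\big(\sqrt{n\|\Sigma\|T}+T\big).
$$

**(B2)** [18, Lemma 2 of the supplement]. Let $E$ be as in Section 3, and let $V$ be fixed with $r$ orthonormal columns. With probability at least $1-2e^{-t}$,
$$
\|EV\|^2\le C\big(\sigma_C^2+(r+t)\sigma_*^2\big).
$$
This is Bernstein's inequality for $\|EVw\|_2^2$ with a union bound over a $1/2$-net of unit vectors $w$. In model (1), $\sigma_C\le\sigma_{\rm sum}$ and $\sigma_*\le\sigma_{\max}$.

**(B3)** (Hanson–Wright [14], in moment form). Let $z$ have independent centered coordinates with $\|z_j\|_{\psi_2}\le K_0$, and let $A$ have zero diagonal. For $q\ge1$,
$$
(\mathbb E|z^\top Az|^q)^{1/q}\le C(\sqrt q\,\|A\|_F+q\|A\|).
$$

**(B4)** [9, Proposition 10.4]. Let $G$ be an $r\times m$ standard Gaussian matrix with $m\ge r+4$. For $t\ge1$,
$$
\mathbb P\Big\{\frac1{\lambda_r(G)}\ge\frac{e\sqrt m}{m-r+1}\,t\Big\}\le t^{-(m-r+1)}.
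$$

**(B5)** [4, sub-Gaussian case]. For $E$ as in Section 3,
$$
\mathbb E\|EE^\top-\mathbb EEE^\top\|\le C\big(\sigma_C^2+\sigma_R\sigma_C+\sigma_R\sigma_*\sqrt\ell+\sigma_*^2\ell\big).
$$

**(B6)** [16, Theorem 2.5]. Let $P_0,\dots,P_m$, with $m\ge2$, have parameters at pairwise distances at least $2s$. Suppose ${\rm KL}(P_j,P_0)\le\frac1{10}\log m$ for all $j$. Then every estimator has error at least $s$ with probability at least $1/7$ under some $P_j$.

## References

[1] Agterberg, J., Lubberts, Z. and Priebe, C. E. (2022). Entrywise estimation of singular vectors of low-rank matrices with heteroskedasticity and dependence. *IEEE Trans. Inform. Theory* **68**.

[2] Anderson, T. W. and Rubin, H. (1956). Statistical inference in factor analysis. *Proc. Third Berkeley Symp.* **5**, 111–150.

[3] Cai, C., Li, G., Chi, Y., Poor, H. V. and Chen, Y. (2021). Subspace estimation from unbalanced and incomplete data matrices: $\ell_{2,\infty}$ statistical guarantees. *Ann. Statist.* **49**.

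[4] Cai, T. T., Han, R. and Zhang, A. R. (2022). On the non-asymptotic concentration of heteroskedastic Wishart-type matrix. *Electron. J. Probab.* **27**.

[5] Cox, G. (2022). Weak identification in low-dimensional factor models with one or two factors. arXiv:2211.00329.

[6] Florescu, L. and Perkins, W. (2016). Spectral thresholds in the bipartite stochastic block model. *Conference on Learning Theory*.

[7] Goldenshluger, A. and Nemirovski, A. (1997). On spatially adaptive estimation of nonparametric regression. *Math. Methods Statist.* **6**.

[8] Guttman, L. (1956). "Best possible" systematic estimates of communalities. *Psychometrika* **21**.

[9] Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding structure with randomness. *SIAM Rev.* **53**, 217–288.

[10] Johnstone, I. M. (2001). On the distribution of the largest eigenvalue in principal components analysis. *Ann. Statist.* **29**.

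[11] Koltchinskii, V. and Lounici, K. (2017). Concentration inequalities and moment bounds for sample covariance operators. *Bernoulli* **23**.

[12] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35**.

[13] Li, C. and Shkolnik, A. (2024). On minimum trace factor analysis: An old song sung to a new tune. arXiv:2402.02459.

[14] Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**.

[15] Saunderson, J., Chandrasekaran, V., Parrilo, P. A. and Willsky, A. S. (2012). Diagonal and low-rank matrix decompositions, correlation matrices, and ellipsoid fitting. *SIAM J. Matrix Anal. Appl.* **33**.

[16] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

[17] Yan, Y., Chen, Y. and Fan, J. (2024). Inference for heteroskedastic PCA with missing data. *Ann. Statist.* **52**.

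[18] Zhang, A. R., Cai, T. T. and Wu, Y. (2022). Heteroskedastic PCA: Algorithm, optimality, and applications. *Ann. Statist.* **50**. arXiv:1810.08316.

[19] Zhou, Y. and Chen, Y. (2025). Deflated HeteroPCA: Overcoming the curse of ill-conditioning in heteroskedastic PCA. *Ann. Statist.* **53**. arXiv:2303.06198.
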